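\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\htwo}{H^{2|2}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\body}{\operatorname{body}}

\begin{document}
\begin{center}
{\LARGE A short proof of the fluctuation bound for the hierarchical supersymmetric hyperbolic sigma model}\\[4mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Disertori, Merkl, and Rolles showed that strong hierarchical interactions keep each spin of the $\htwo$ model close to the reference spin in hyperbolic distance, uniformly in the volume. We give a self-contained proof made of one change of variables, one Gaussian integral, and an induction over the levels of the hierarchy. It uses no supersymmetry. It also extends their theorem from exponents $\alpha>3$ in the interaction to all $\alpha>1$, a range they left open.\footnote{MSC2020 subject classifications: Primary 82B20; Secondary 60G60.}
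\end{abstract}

\section{Introduction and results}

Zirnbauer's $\htwo$ model \cite{Z} is a spin system designed as a simplified description of the Anderson transition. On $\Z^d$ its spins are ordered for strong interactions when $d\ge3$ \cite{DSZ} and disordered for weak ones \cite{DS}. In horospherical coordinates, each spin has two real components $u$ and $s$. The $u$-field is the random environment of the vertex-reinforced jump process \cite{ST}, and it can be encoded by a random Schr\"odinger operator \cite{SZ}.

For hierarchical interactions, Disertori, Merkl, and Rolles found an exact coarse-graining identity \cite{DMR22} and used it to bound moments of $e^{\pm u}$ \cite{DMR25}. In \cite{DMR} they controlled $u$ and $s$ together, by a considerably longer argument. The present paper gives an elementary proof of this joint bound.

\subsection{The model}
\label{sec:model}

Let $\Lambda$ be a finite set, $\rho\notin\Lambda$ a pinning vertex, and $E$ the edge set of the complete graph on $\Lambda\cup\{\rho\}$. We take weights $W_e\ge0$, $e\in E$, such that the edges of positive weight connect all vertices. For $u,s\in\R^\Lambda$, extended by $u_\rho=s_\rho=0$, set
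\begin{align}
B_{ij}:=\cosh(u_i-u_j)+\tfrac12(s_i-s_j)^2e^{u_i+u_j},\qquad
A:=\sum_{e\in E}W_e(B_e-1).
\end{align}
The number $B_{ij}\ge1$ is the hyperbolic cosine of the distance between $(s_i,e^{-u_i})$ and $(s_j,e^{-u_j})$ in the Poincar\'e half-plane. The action $A$ is quadratic in $s$. Its Hessian
\begin{align}
D=D(u):=(\partial_{s_i}\partial_{s_j}A)_{i,j\in\Lambda}
\end{align}
is the Laplacian with conductances $W_{ij}e^{u_i+u_j}$, grounded at $\rho$. Once its Grassmann variables are integrated out, the $\htwo$ model is the measure
\begin{align}
\label{eq:mu}
\mu(du\,ds):=e^{-A}\det D\,\prod_{i\in\Lambda}\frac{e^{-u_i}}{2\pi}\,du_i\,ds_i;
\end{align}
see \cite[Section 1.1]{DMR}. We take \eqref{eq:mu} as the definition and write $\E$ for the integral with respect to $\mu$. The total mass of $\mu$ is one \cite{DSZ}; for hierarchical weights this also comes out of our proof. In the supersymmetric notation of \cite{DMR}, the observable $B_{i\rho}$ is $\body(z_i)$.

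\paragraph{Aim of this paper.}
We bound $\E[B_{i\rho}^m]$ for hierarchical weights directly from \eqref{eq:mu}. The only tool is an inequality that describes how this moment changes when two vertices are merged.

\subsection{Hierarchical model}

For $N\ge0$, let $\Lambda_N=\{0,1\}^N$ be the set of words $i=(i_0,\dots,i_{N-1})$; thus $\Lambda_0$ has one element. The hierarchical distance $d_H(i,j)$ is the least $l\in\{0,\dots,N\}$ such that $i_k=j_k$ whenever $l\le k<N$. Given $w:\N\to(0,\infty)$ and $h>0$, the hierarchical model on $\Lambda_N$ has the weights
\begin{align}
W_{ij}=w(d_H(i,j)),\qquad W_{i\rho}=h\qquad(i,j\in\Lambda_N,\ i\ne j).
\end{align}
We measure their strength by
\begin{align}
R_d:=\sum_{r=1}^d\frac1{4^{r-1}w(r)},\qquad R:=R_N+\frac1{2^Nh}.
\end{align}

\begin{theorem}[Moments in the hierarchical model]
\label{thm:main}
Let $N\ge0$ and $i\in\Lambda_N$.
\begin{enumerate}
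\item For arbitrary $w$ and $h$ as above and $0\le m<1/R$, one has
\begin{align}
\label{eq:main}
\E[B_{i\rho}^m]\le\frac1{1-mR}.
\end{align}
\item Suppose that, for some $\alpha>1$ and $\overline W>0$,
\begin{align}
\label{eq:weights}
w(r)\ge8\overline W2^{-2r}r^\alpha\quad(r\in\N),\qquad h\ge2\overline W2^{-N}(N+1)^\alpha.
\end{align}
Then, for all $\kappa\in(0,1]$ and $0\le m\le(1-\frac1\alpha)\kappa\overline W$,
\begin{align}
\label{eq:kappa}
\E[\body(z_i)^m]=\E[B_{i\rho}^m]\le1+\kappa.
\end{align}
\end{enumerate}
\end{theorem}

Part 2 contains the main result of Disertori, Merkl, and Rolles \cite[Theorem 1.1]{DMR}. They prove \eqref{eq:kappa} under the same hypothesis \eqref{eq:weights} for $\alpha>3$ and
\[
0\le m\le c_1\kappa\overline W,\qquad\text{where}\quad c_1=\tfrac23e^{-2\sqrt2/(\alpha-3)}<\tfrac23<1-\tfrac1\alpha.
\]
They also require a further upper bound on $\kappa\in(0,1]$ and a lower bound on $\overline W$, neither of which is needed here. Their two examples, $\kappa=\overline W^{-\sigma}$ with $0<\sigma<1$ and $\kappa=c_2\overline W^{-1}\log\overline W$, are admissible as soon as $\kappa\in(0,1]$.

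\begin{corollary}
\label{cor:pairs}
For $i,j\in\Lambda_N$ with $d=d_H(i,j)\ge1$, any $h>0$, and $0\le m<1/(2R_d)$,
\begin{align}
\label{eq:pairs}
\E[B_{ij}^m]\le\frac1{1-2mR_d}.
\end{align}
In particular, $\E[B_{ij}^{m/2}]\le1+\kappa$ under the assumptions of part 2 of Theorem \ref{thm:main}.
\end{corollary}

The last statement is \cite[Corollary 1.2]{DMR} without its factor $2^{m/2}$, an improvement anticipated in a remark there.

\subsection{Merging twins}
\label{sec:twins}

Consider general weights again. We call distinct vertices $a,b\in\Lambda$ \emph{twins} if $W_{ab}>0$ and
\[
W_{aj}=W_{bj}\quad\text{for all }j\in J:=(\Lambda\cup\{\rho\})\setminus\{a,b\}.
\]
To \emph{merge} them, we replace $a$ and $b$ by one vertex $c$, set $W'_{cj}:=2W_{aj}$ for $j\in J$, and keep all other weights. Objects belonging to the merged model are written $u',s',A',D',\mu',\E'$.

\begin{theorem}[Bound for one merging step]
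\label{thm:step}
Let $a,b$ be twins.
\begin{enumerate}
\item The measures $\mu$ and $\mu'$ have the same total mass and the same marginal in the variables $(u_j,s_j)_{j\in J}$.
\item For $j\in J$ and $0<m<W_{ab}$, one has
\begin{align}
\label{eq:step}
m\,\E[B_{aj}^m]\le m'\,\E'[B_{cj}^{m'}],\qquad\text{where}\quad\frac1{m'}=\frac1m-\frac1{W_{ab}}.
\end{align}
\end{enumerate}
\end{theorem}

Each merger involving the observed vertex lowers $1/m$ by one inverse weight. These decrements add up to $R_N$.

\subsection{Discussion}

The proof in \cite{DMR} is the only earlier proof of the joint bound that we know. It first passes to an effective chain by means of \cite{DMR22}. Building on \cite{DSZ}, it then combines supersymmetric Ward identities with cutoffs, determinant inequalities in terms of effective resistances, and a partition of unity with scale-dependent parameters. None of these steps occurs here, and Sections \ref{sec:merge} and \ref{sec:hier} quote no result from the literature.

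The condition $\alpha>3$ in \cite{DMR} arises from summing bounds on the absolute values of the increments along the chain. In our coordinates the first-order part of each increment is symmetric, so only the variances have to be summable. This is why $\alpha>1$ suffices, which answers the question in \cite[Section 1.4]{DMR}. For the $u$-field alone, moment bounds in this range were known \cite[Theorem 3.2]{DMR25}.

The idea of merging vertices is not ours. The averages $e^{u_c}$ and $s_ce^{u_c}$ in \eqref{eq:coordinates} are the block variables of \cite[Corollary 2.3]{DMR22}, where supersymmetry is used to show, for hierarchical weights, that they follow the merged model. Wang and Zeng \cite{WZ} applied this identity to prove recurrence. Huang, Wang, and Zeng \cite{HWZ} proved coarse-graining without supersymmetry for the random Schr\"odinger operator. They also reversed it, finding the conditional law of the random potential when a vertex is split, and an associated martingale. A related martingale coupling underlies the monotonicity theorem of \cite{P}. Lemma \ref{le:gauss} below is a two-vertex version of the results of \cite{DMR22,HWZ} for the joint field $(u,s)$. What we add is its derivation in coordinates where the conditional law is an isotropic planar Gaussian, and the inequality \eqref{eq:step}.

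\paragraph{How this paper is organized.}
Section \ref{sec:merge} proves Theorem \ref{thm:step}, and Section \ref{sec:hier} deduces Theorem \ref{thm:main} and Corollary \ref{cor:pairs}. The appendix, on which nothing else depends, gives a short proof of the auxiliary theorem on chains in \cite{DMR}.

\section{Bounds for one merging step}
\label{sec:merge}

\subsection{Change of variables}

Let $a,b$ be twins. We replace $(u_a,s_a,u_b,s_b)$ by a center $(u_c,s_c)$ and a relative coordinate $g=(p,q)\in\R^2$, defined by
\begin{align}
\label{eq:coordinates}
\begin{aligned}
e^{u_c}&=\tfrac12(e^{u_a}+e^{u_b}),&\qquad s_ce^{u_c}&=\tfrac12(s_ae^{u_a}+s_be^{u_b}),\\
p&=\sinh\tfrac{u_a-u_b}2,& q&=\tfrac12(s_a-s_b)e^{(u_a+u_b)/2}.
\end{aligned}
\end{align}
Abbreviate $\tau:=(1+p^2)^{-1/2}$ and $t:=\tau p=\tanh\frac{u_a-u_b}2$. Then $\tau^2=1-t^2$ and $e^{(u_a+u_b)/2}=\tau e^{u_c}$. The map \eqref{eq:coordinates} is a diffeomorphism of $\R^4$ with inverse
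\begin{align}
\label{eq:inverse}
\begin{aligned}
e^{u_a}&=(1+t)e^{u_c},&\qquad s_a&=s_c+\tau qe^{-u_a},\\
e^{u_b}&=(1-t)e^{u_c},& s_b&=s_c-\tau qe^{-u_b}.
\end{aligned}
\end{align}
The reflection $g\mapsto-g$ preserves $\tau$, changes the sign of $t$, and exchanges $a$ and $b$. The Jacobi matrix is block triangular, and its two $2\times2$ blocks give
\begin{align}
\label{eq:jacobi}
du_a\,du_b=2\tau\,du_c\,dp,\qquad
ds_a\,ds_b=2e^{-(u_a+u_b)/2}\,ds_c\,dq\quad\text{for fixed }u.
\end{align}

\begin{lemma}[Distances in the new variables]
\label{le:B}
One has $B_{ab}=1+2|g|^2$. For each $j\in J$,
\begin{align}
\label{eq:Baj}
B_{aj}=B_{cj}+\tau\,V_j\cdot g+\tfrac12(1-t)e^{u_j-u_c}|g|^2,
\end{align}
where $V_j\in\R^2$ does not depend on $g$ and satisfies $|V_j|^2=B_{cj}^2-1$.
\end{lemma}

\begin{proof}
The first claim follows from $\cosh2\theta=1+2\sinh^2\theta$. For the second, put $x:=e^{u_j-u_c}$ and $y:=(s_c-s_j)e^{u_j}$, so that
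\begin{align}
\label{eq:Bcj}
2B_{cj}=x+\frac{1+y^2}x.
\end{align}
By \eqref{eq:inverse}, passing from $c$ to $a$ replaces $x$ by $x_a:=x/(1+t)$ and $y$ by $y+\tau qx_a$. Using $1+\tau^2q^2=(1-t^2)(1+|g|^2)$, we get
\begin{align*}
2B_{aj}&=\frac{1+y^2}{x_a}+2\tau qy+(1+\tau^2q^2)x_a\\
&=(1+t)(2B_{cj}-x)+2\tau qy+(1-t)(1+|g|^2)x.
\end{align*}
Since $t=\tau p$, this is \eqref{eq:Baj} with $V_j:=(B_{cj}-x,\,y)$. Finally, \eqref{eq:Bcj} gives $|V_j|^2=B_{cj}^2-2B_{cj}x+x^2+y^2=B_{cj}^2-1$.
\end{proof}

\begin{lemma}[The relative coordinate is conditionally Gaussian]
\label{le:gauss}
In the new variables,
\begin{align}
\label{eq:gauss}
\mu(du\,ds)=\mu'(du'\,ds')\,\frac K\pi e^{-K|g|^2}dg,\qquad
K:=2W_{ab}+\sum_{j\in J}W_{aj}e^{u_j-u_c}.
\end{align}
\end{lemma}

\begin{proof}
Adding \eqref{eq:Baj} to its image under $g\mapsto-g$ gives $B_{aj}+B_{bj}=2B_{cj}+e^{u_j-u_c}|g|^2$. Together with $W_{aj}=W_{bj}$ and $B_{ab}-1=2|g|^2$, this yields
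\begin{align}
\label{eq:action}
A=A'+K|g|^2.
\end{align}
Fix $u$, and with it $p$ and $K$. Then $s\mapsto(s',q)$ is linear, and by \eqref{eq:action} the Hessian of $A$ in the variables $(s',q)$ is block diagonal with blocks $D'$ and $2K$. A linear substitution multiplies the determinant of a Hessian by the square of the Jacobian. Hence \eqref{eq:jacobi} gives
\[
4e^{-u_a-u_b}\det D=2K\det D'.
\]
The product of the two Jacobians in \eqref{eq:jacobi} is $4e^{-u_c}$. Therefore
\[
\det D\,\frac{e^{-u_a-u_b}}{(2\pi)^2}\,du_a\,ds_a\,du_b\,ds_b
=\det D'\,\frac{e^{-u_c}}{2\pi}\,du_c\,ds_c\cdot\frac K\pi\,dg.
\]
Inserting this and \eqref{eq:action} in \eqref{eq:mu} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:step}}

Part 1 follows by integrating \eqref{eq:gauss} over $g$.

For part 2, fix $(u',s')$ and write $B:=B_{cj}\ge1$ and $V:=V_j/B$. Since $\frac12(1-t)\le1$ and $e^{u_j-u_c}\le2B$, formula \eqref{eq:Baj} implies
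\[
B_{aj}\le B\,(1+\tau V\cdot g+2|g|^2)\le B\,e^{\tau V\cdot g+2|g|^2}.
\]
We take the $m$-th power and integrate over $g$. Symmetrizing under $g\mapsto-g$ replaces $e^{m\tau V\cdot g}$ by $\cosh(m\tau V\cdot g)$, which is at most $\cosh(mV\cdot g)$ because $0<\tau\le1$. As $K\ge2W_{ab}>2m$, we obtain
\begin{align}
\int_{\R^2}B_{aj}^m\,\frac K\pi e^{-K|g|^2}dg
&\le B^m\,\frac K\pi\int_{\R^2}\cosh(mV\cdot g)\,e^{-(K-2m)|g|^2}dg\nonumber\\
&=B^m\,\frac K{K-2m}\exp\Big(\frac{m^2|V|^2}{4(K-2m)}\Big).
\label{eq:integral}
\end{align}
Now $K\ge2W_{ab}$ and $|V|^2=1-B^{-2}\le2\log B$ give
\[
\frac K{K-2m}\le\frac{W_{ab}}{W_{ab}-m}=\frac{m'}m,\qquad
\frac{m^2|V|^2}{4(K-2m)}\le\frac{m^2\log B}{W_{ab}-m}=(m'-m)\log B.
\]
Thus \eqref{eq:integral} is at most $\frac{m'}mB^{m'}$. By Lemma \ref{le:gauss}, integration with respect to $\mu'$ proves \eqref{eq:step}.\qed

\section{Bounds in the hierarchical model}
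\label{sec:hier}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on $N$, for all $w$ and $h$ at once, that $\mu$ has mass one and that
\begin{align}
\label{eq:induction}
m\,\E[B_{i\rho}^m]\le\Big(\frac1m-R\Big)^{-1}\qquad\text{for }0<m<1/R.
\end{align}
These two statements give part 1.

\smallskip\noindent\emph{One vertex.}
For $N=0$ we have $R=1/h$ and $\mu=\frac h{2\pi}e^{-h(B-1)}du\,ds$, where $B=\cosh u+\frac12s^2e^u$. Substitute $p=\sinh\frac u2$ and $q=\frac12se^{u/2}$. Then $B-1=2(p^2+q^2)$ and $du\,ds=4(1-\tanh\frac u2)\,dp\,dq$. Since $\tanh\frac u2$ is odd in $p$,
\[
\int_{\R^2}e^{-\lambda(B-1)}du\,ds=4\int_{\R^2}e^{-2\lambda(p^2+q^2)}dp\,dq=\frac{2\pi}\lambda\qquad(\lambda>0).
\]
So $\mu$ has mass one, and $\E[B^m]\le\E[e^{m(B-1)}]=h/(h-m)$, which is \eqref{eq:induction}.

\smallskip\noindent\emph{Induction step.}
Let $N\ge1$. The set $\Lambda_N$ splits into pairs of words that differ only in their first digit. Each such pair consists of twins joined by the weight $w(1)$, and this remains true when other pairs are merged. We merge all these pairs, one after another, and label each new vertex by the remaining digits. The result is the hierarchical model on $\Lambda_{N-1}$ with
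\begin{align}
\label{eq:coarse}
\hat w(r)=4w(r+1),\qquad\hat h=2h,\qquad\text{and hence}\quad\hat R=R-\frac1{w(1)}.
\end{align}
Note that $m<1/R<w(1)$. Define $m'$ by $1/m'=1/m-1/w(1)$, so that $1/m'-\hat R=1/m-R>0$. Exactly one merger involves $i$; let $c$ be the vertex it creates. We apply part 2 of Theorem \ref{thm:step} with $j=\rho$ to this merger and part 1 to all the others. With the induction hypothesis, this gives
\[
m\,\E[B_{i\rho}^m]\le m'\,\hat\E[B_{c\rho}^{m'}]\le\Big(\frac1{m'}-\hat R\Big)^{-1}=\Big(\frac1m-R\Big)^{-1}.
\]
No merger changes the total mass, so the induction is complete.

\smallskip\noindent\emph{Part 2.}
By \eqref{eq:weights}, $4^{r-1}w(r)\ge2\overline Wr^\alpha$ and $2^Nh\ge2\overline W(N+1)^\alpha$. Hence
\[
R\le\frac1{2\overline W}\sum_{r=1}^{N+1}r^{-\alpha}\le\frac1{2\overline W}\,\frac\alpha{\alpha-1}.
\]
Thus $mR\le\kappa/2$, and \eqref{eq:main} gives $\E[B_{i\rho}^m]\le(1-\kappa/2)^{-1}\le1+\kappa$, because $\kappa\le1$.
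\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
We may assume $m>0$, and we use induction on $d$. If $d=1$, then $i$ and $j$ are twins, and Lemmas \ref{le:B} and \ref{le:gauss} give
\[
\E[B_{ij}^m]\le\E[e^{2m|g|^2}]=\E'\Big[\frac K{K-2m}\Big]\le\frac1{1-mR_1}\le\frac1{1-2mR_1}.
\]
If $d\ge2$, pass to the model \eqref{eq:coarse}, in which the images of $i$ and $j$ have distance $d-1$. Now two mergers involve an observed vertex, so \eqref{eq:step} is applied twice and $1/m$ drops by $2/w(1)$. Since $2\hat R_{d-1}=2R_d-2/w(1)$, the induction hypothesis yields $m\,\E[B_{ij}^m]\le(1/m-2R_d)^{-1}$. This is \eqref{eq:pairs}. The last claim follows by using it with exponent $m/2$, since $mR_d\le mR\le\kappa/2$.
\end{proof}

\appendix
\section{Bounds in the one-dimensional model}

Our proof bypasses the estimate for chains in \cite[Theorem 1.3]{DMR}. That estimate follows from the next lemma, which uses one published fact about the model: the measure \eqref{eq:mu} has mass one for all weights allowed in Section \ref{sec:model} \cite[Proposition 2 in Appendix C]{DSZ}. The use of exponential moments of the variables $B_e$ also goes back to \cite{DSZ}.

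\begin{lemma}[Edge-disjoint paths]
For $1\le k\le n$, let $\pi_k$ be a self-avoiding path from $x_k$ to $y_k$ along edges of positive weight, and let $L_k:=\sum_{e\in\pi_k}W_e^{-1/2}$. If the paths are edge-disjoint and $0\le m_k<L_k^{-2}$, then
\[
\E\Big[\prod_{k=1}^nB_{x_ky_k}^{m_k}\Big]\le\prod_{k=1}^n\frac1{1-m_kL_k^2}.
\]
\end{lemma}

\begin{proof}
Set $\lambda_e:=m_kL_kW_e^{-1/2}$ for $e\in\pi_k$, and $\lambda_e:=0$ on all other edges. Then $\sum_{e\in\pi_k}\lambda_e=m_kL_k^2<1$. Write $B_e=\cosh\varphi_e$ with the hyperbolic distance $\varphi_e$. The bounds $\log\cosh\varphi\le\varphi^2/2\le\cosh\varphi-1$, the triangle inequality, and Cauchy--Schwarz give
\[
m_k\log B_{x_ky_k}\le\frac{m_k}2\Big(\sum_{e\in\pi_k}\varphi_e\Big)^2
\le\frac{m_kL_k}2\sum_{e\in\pi_k}W_e^{1/2}\varphi_e^2\le\sum_{e\in\pi_k}\lambda_eW_e(B_e-1).
\]
Hence $e^{-A}\prod_kB_{x_ky_k}^{m_k}\le e^{-\tilde A}$, where the tilde refers to the weights $(1-\lambda_e)W_e$. By the matrix-tree theorem, $\det D=\sum_T\prod_{\{i,j\}\in T}W_{ij}e^{u_i+u_j}$, with $T$ running over the spanning trees. Consequently
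\[
\det\tilde D\ge\det D\,\prod_{e\in E}(1-\lambda_e)\ge\det D\,\prod_{k=1}^n(1-m_kL_k^2).
\]
The claim follows because $\tilde\mu$ has mass one.
\end{proof}

Suppose now that the graph contains a chain $1,\dots,N$ with $W_{l-1,l}\ge\overline Wl^\alpha$ and $\alpha>2$. Let $0\le\gamma\le\alpha-2$ and $\kappa\in(0,1]$. Segments of the chain with disjoint interiors are edge-disjoint paths. A segment consisting of one edge $e$ contributes the factor $(1-m/W_e)^{-1}$. A segment from $x$ to $y>x$ has $L^2\le4(\alpha-2)^{-2}\overline W^{-1}x^{2-\alpha}$, so it contributes at most $1+\kappa$ whenever $m\le\frac18(\alpha-2)^2\kappa\overline Wx^\gamma$. This proves \cite[Theorem 1.3]{DMR}, where $\alpha-\gamma>3$ is assumed.

\end{document}
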